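# The Persistence of Resonant Sound Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of entropy solutions of the Majda–Rosales equations, which describe weak sound waves reflecting resonantly off an entropy wave. Numerical studies have long indicated that these solutions shed their shocks and then persist without decay. We prove this for a closed tube with a sinusoidal entropy wave, with no restriction on the size of the data. The data that lead to decay form a nowhere dense set, which is also Gaussian null in spaces of Lipschitz functions. Every other solution approaches a compact set of nonzero shock-free solutions. We complement this result by showing that all of Pego's smooth explicit waves are orbitally stable among entropy solutions, and that every nonconstant kernel admits an open set of data that do not decay.

## 1. Introduction

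The system of integro-differential equations
$$
u_t+uu_x+(k*v)_x=0,\qquad v_t+vv_x+(\check k*u)_x=0,\qquad \check k(x)=k(-x),\tag{1}
$$
for $2\pi$-periodic functions of mean zero, was derived by Majda and Rosales [1] from the one-dimensional Euler equations. The unknowns are the amplitudes of two weak sound waves traveling in opposite directions. The kernel is determined by a stationary entropy wave that reflects each of them into the other [2, 3]. When $k$ is even one may impose $u=v$, which is the symmetry produced by rigid walls at the ends of a tube [4]. For a sinusoidal entropy wave in resonance with the fundamental mode, a change of scale gives $k=2\cos x$, and Eq. (1) reduces to
$$
u_t+uu_x+(Pu)_x=0,\qquad Pu(x)=\frac1\pi\int_0^{2\pi}\cos(x-y)\,u(y)\,dy.\tag{2}
$$
Here $P$ is the orthogonal projection onto the first harmonic.

Without an entropy wave, Eq. (1) is a pair of Burgers equations and all solutions decay like $1/t$. The same is true of small periodic solutions of isentropic gas dynamics [5]. In contrast, Eq. (1) has solutions that never break. For $k=2\cos x$, Pego [6] found the explicit traveling waves $u=v=U(x-ct)$ given by
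$$
U=c-W,\qquad W=\sqrt{2A(b-\cos x)},\qquad A=8\big\langle \cos x\,\sqrt{b-\cos x}\big\rangle^2,\qquad c=\langle W\rangle,\tag{3}
$$
where $\langle\cdot\rangle$ is the mean over a period. They are smooth for $b>1$, and the family ends at $b=1$ with a peaked wave.

The numerical work of Majda, Rosales and Schonbek [2], Celentano [7], Vaynblat [8], and Shefter and Rosales [4] indicates that shock-free waves govern the dynamics in three ways (see also [9]):

- **Persistence**: resonant reflection suppresses the decay of the sound waves.
- **Attraction**: after a transient with shocks, general data settle onto nontrivial solutions that are "non-breaking for all times" and typically appear quasiperiodic.
- **Stability**: the shock-free periodic waves survive perturbation.

The rigorous theory has concentrated on existence. Qu and Xin [10] constructed global entropy solutions of Eq. (1) for bounded periodic data, and Burgers-type equations with singular convolution sources are treated in [11]. Pego [6] obtained small traveling waves for more general kernels, and Temple and Young [12] constructed time-periodic solutions of the Euler equations themselves. These non-decaying solutions are special and have no shocks, so they do not determine what happens once shocks dissipate energy. The asymptotics of Burgers' equation with a prescribed time-periodic force are understood [13], but the force in Eq. (1) depends on the solution and may die out with it. To our knowledge, persistence has not been proved for any open set of data of Eq. (1).

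Our goal is to prove all three properties for Eq. (2): persistence and attraction for generic data of arbitrary size, and stability for the whole smooth family (3). We do not prove that the limiting motion is quasiperiodic. The results are stated in Section 2. In Section 3 we analyze the solutions that do decay and show that they are exceptional. Section 4 treats the traveling waves and general kernels, and Section 5 lists some remaining questions. Standard facts about Burgers' equation are collected in Appendix A.

## 2. Main Results

We write $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\hat f_n=\langle fe^{-inx}\rangle$. Convolutions and $L^p$ norms use the measure $dx/2\pi$. All data have mean zero, and $k\in C^2(\mathbb T)$. By a solution we always mean an entropy solution. The solution operator extends continuously to $L^1$ data, and the resulting solutions are bounded for $t>0$ (see Appendix A).

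The energy and the Hamiltonian of Eq. (1) are
$$
Q=\tfrac12\langle u^2+v^2\rangle,\qquad H=\tfrac16\langle u^3+v^3\rangle+\langle u\,(k*v)\rangle.\tag{4}
$$
For Eq. (2) we use half of these quantities,
$$
Q=\tfrac12\langle u^2\rangle,\qquad H=\tfrac16\langle u^3\rangle+|\hat u_1|^2.\tag{5}
$$
The energy is nonincreasing and so has a limit $Q_\infty$. We denote by $\mathcal D$ the set of $L^1$ data for Eq. (2) with $Q_\infty=0$. This set contains all $\pi$-periodic data, since for them Eq. (2) is Burgers' equation.

Let $\mathcal X$ be any Banach space of mean-zero functions that embeds continuously in $L^1$ and in which the mean-zero trigonometric polynomials are dense. Examples are the mean-zero subspaces of $L^p$ for $1\le p<\infty$, of $C^m$, and of $H^s$ for $s\ge0$.

**Theorem 2.1.** *The following statements hold for Eq. (2).*

*(a) The set $\mathcal D\cap\mathcal X$ is nowhere dense in $\mathcal X$. If the elements of $\mathcal X$ are Lipschitz, it is also null for every centered Gaussian measure with full support in $\mathcal X$.*

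*(b) If $u_0\in\mathcal D$, then $\|u(t)\|_\infty=O(1/t)$.*

*(c) If $u_0\notin\mathcal D$, then $u(t)$ approaches a compact set $\Omega\subset C(\mathbb T)$ in the uniform norm. Through each element of $\Omega$ passes a Lipschitz solution, defined for all $t\in\mathbb R$, with constant energy $Q_\infty>0$.*

Part (c) follows from the usual invariance principle. The main assertion is (a), which says that this is the generic alternative. The next two results concern the full system.

**Theorem 2.2.** *Let $k=2\cos x$ and let $U$ be given by Eq. (3) with $b>1$. There are $\delta_0,C>0$ such that, if $\delta=\|u_0-U\|_1+\|v_0-U\|_1<\delta_0$, then the solution of Eq. (1) satisfies*
$$
\inf_{s}\big(\|u(t)-U(\cdot-s)\|_\infty+\|v(t)-U(\cdot-s)\|_\infty\big)\le C\sqrt\delta\qquad\text{for all }t\ge1 .
$$

**Theorem 2.3.** *Let $k$ be nonconstant and put $c_*=\max_{n\ne0}|\hat k_n|$. If $|u_0|,|v_0|\le1$ and $0<\varepsilon\le1$, then the solution of Eq. (1) with data $\varepsilon(u_0,v_0)$ satisfies*
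$$
c_*Q_\infty\ge\varepsilon^2|\langle u_0\,(k*v_0)\rangle|-C\varepsilon^{8/3},
$$
*where $C$ depends only on $k$.*

The proof of Theorem 2.1(a) rests on a competition between two rates. We show that a decaying solution eventually satisfies $u_x\le\kappa/t$ with $\kappa<2$. The difference of two such solutions then grows more slowly than $t$. On the other hand, the first harmonic oscillates with frequency one, which weakens its coupling to the other harmonics by a full factor of $1/t$. A free oscillation of the first harmonic therefore cannot be removed once it is present. Finally, we show that one can be excited by a small change of the initial data.

We use Dafermos' generalized characteristics [14], the negative-norm estimate for one-sided Lipschitz velocities of Tadmor [15], and backward transport as in Bouchut and James [16]. Theorem 2.2 adapts the energy–momentum method [17, 18] to a setting where neither functional is conserved.

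## 3. Analysis of the decaying solutions

We first record what remains of the conservation of $H$ in the presence of shocks.

**Lemma 3.1.** *For solutions of Eq. (1), $Q$ is nonincreasing. On a time interval where $u,v\le M$, so is $MQ-H$. On a time interval where $u,v\ge-M$, so is $MQ+H$. The same holds for Eq. (2).*

*Proof.* Put $\Phi_1=k*v$ and $\Phi_2=\check k*u$. Then $\langle u\Phi_{1x}+v\Phi_{2x}\rangle=0$, and the weak form of Eq. (1) gives
$$
\frac d{dt}\langle u\,(k*v)\rangle=\tfrac12\langle u^2\Phi_{1x}+v^2\Phi_{2x}\rangle .
$$
If $\eta$ is convex on the range of the solution, the entropy inequalities give
$$
\frac d{dt}\langle\eta(u)+\eta(v)\rangle\le-\langle\eta'(u)\Phi_{1x}+\eta'(v)\Phi_{2x}\rangle .
$$
Take $\eta(z)=z^2/2$ and $\eta(z)=Mz^2/2\mp z^3/6$. ∎

For the rest of this section $u$ solves Eq. (2). Let $\operatorname{Lip}^+f$ be the least constant $L$ with $f_x\le L$ in distributions, and set
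$$
a=\hat u_1,\qquad q=\widehat{(u^2/2)}_1,\qquad S=\operatorname{Lip}^+u,\qquad Z=\operatorname{Lip}^+(u-Pu).
$$
Then
$$
a'+ia=-iq,\qquad |S-Z|\le2|a|,\qquad |a|^2\le Q.\tag{6}
$$
We fix the constants
$$
\kappa_0=1.9,\qquad\kappa=1.92,\qquad\vartheta=0.97,
$$
so that $\kappa/2<\vartheta<1$. Unless stated otherwise, $C$ denotes an absolute constant.

### 3.1 The rate of decay

The first harmonic forces the equation for $u_x$ at the same order as the Burgers term. We therefore need a bound on $q$ whose leading constant is below $1/2$.

**Lemma 3.2.** *We have $2|q|\le0.47\,S^2+3|a|S$.*

*Proof.* We may assume $S>0$. Then $\mu=(S-u_x)/(2\pi S)$ is a probability measure on $\mathbb T$. Its moments $c_n=\int e^{-inx}d\mu$ satisfy $|\hat u_n|=S|c_n|/n$ for $n\ge1$. Since $q=\sum_{n\ge1}\hat u_{n+1}\overline{\hat u_n}$,
$$
2|q|\le S^2\sum_{n\ge1}\frac{2|c_n||c_{n+1}|}{n(n+1)} .
$$
The term $n=1$ of the sum is at most $|c_1|$.

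For $n=2$, apply the Cauchy–Schwarz inequality to
$$
\int(e^{-2ix}-c_2)(e^{-ix}-c_2e^{ix})\,d\mu=c_3-2c_1c_2+\bar c_1c_2^2 .
$$
Both factors have squared norm $1-|c_2|^2$, so $|c_3|\le1-|c_2|^2+3|c_1|$. As $s(1-s^2)\le2/(3\sqrt3)$ on $[0,1]$, this term is at most $2/(9\sqrt3)+|c_1|$.

For $n\ge3$, the Gram matrix of $e^{inx},e^{i(n+1)x}$ in $L^2(\mu)$ has norm $1+|c_1|$. Hence $|c_n|^2+|c_{n+1}|^2\le1+|c_1|$, and these terms sum to at most $(1+|c_1|)/3$.

The lemma follows because $\frac13+\frac2{9\sqrt3}<0.47$ and $S|c_1|=|a|$. ∎

**Lemma 3.3.** *There is $\eta>0$ with the following property. Let $0<T<T'<\infty$. If $Z(T)\le\kappa_0/T$ and $|a|\le\eta\max(S,1/t)$ on $[T,T']$, then $Z\le\kappa_0/t$ and $S\le\kappa/t$ on $[T,T']$.*

*Proof.* Let $K=\max\{\kappa_0,\sup_{[T,T']}tZ(t)\}$, which is finite by Eq. (A.5). For $\eta\le1/8$, Eq. (6) gives
$$
S\le\frac K{(1-2\eta)t},\qquad|a|\le\frac{2\eta K}t .\tag{7}
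$$
It thus suffices to show that $K=\kappa_0$ when $\eta$ is small. Suppose that $K>\kappa_0$.

Take minimizers $\gamma_1<\gamma_2$ of Eq. (A.2) on $[T,t]$, with $\Phi=Pu$, that end at continuity points of $u(t)$. Define $\gamma_\lambda$ and $\sigma$ as in Eq. (A.3). The difference quotient of $u-Pu$ between the two curves is
$$
\chi=\sigma-\int_0^1\Phi_x(\gamma_\lambda,\tau)\,d\lambda .
$$
Since $\Phi_{xx}=-\Phi$ and $\Phi_{xt}=\Phi+P(u^2/2)$, the terms linear in the solution cancel in $\chi'$:
$$
\chi'=-\sigma^2+\int_0^1\big[\dot\gamma_\lambda\Phi-P(u^2/2)\big](\gamma_\lambda,\tau)\,d\lambda\le-\sigma^2+2\pi|a|S+2|q| .
$$

Let $\max(\kappa_0,K/2)<K'<K$. At a time $\tau$ when $\chi=K'/\tau$, we have $\sigma\ge(K'-4\eta K)/\tau\ge0$. By Lemma 3.2 and Eq. (7),
$$
\tau^2\chi'\le-K'^2+(0.47+C\eta)K^2 .
$$
Because $0.53\,\kappa_0>1$, we can fix $\eta$ with $(0.53-C\eta)\kappa_0>1$. The right-hand side is then less than $-K'$ for $K'$ close to $K$. Since $\chi(T)<K'/T$, the function $\chi$ never reaches $K'/\tau$. Taking the supremum over endpoints gives $tZ(t)\le K'$ on $[T,T']$, a contradiction. ∎

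**Proposition 3.4.** *There are $Q_*,C_0>0$ with the following property. Suppose that $Q_\infty=0$ and $Q(t_0)\le Q_*$, and translate time so that $t_0=-1$. Then*
$$
Z(t)\le\frac{\kappa_0}t,\qquad S(t)\le\frac\kappa t,\qquad|a(t)|\le\frac{C_0}{t^2}\qquad(t\ge1).\tag{8}
$$

*Proof.* For small $Q_*$, Eqs. (A.4) and (A.6) give $S\le2$ and $Z\le3$ for $t\ge0$, and
$$
M:=\sup_{t\ge0}\|u(t)\|_\infty\le CQ_*^{1/3}.
$$
The functions $MQ\pm H$ are nonincreasing and tend to zero, so $|H|\le MQ$. By Eq. (5),
$$
|a|^2\le\tfrac43MQ\le CMS^2\le\eta^2S^2
$$
if $Q_*$ is small enough. Lemma 3.3 with $T=1/2$ gives the first two bounds. In particular, $\|u\|_\infty\le C/t$.

For the third bound, we use
$$
(u^2/2)_t+(u^3/3)_x+u(Pu)_x=-m,
$$
where $m\ge0$ is a measure whose mass on $\mathbb T\times[t,\infty)$ is $2\pi Q(t)$. The first Fourier coefficient of this identity reads
$$
dq=i\hat u_2\bar a\,dt+dm_1,\qquad|m_1|([t,\infty))\le C/t^2 .
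$$
We integrate $(e^{it}a)'=-ie^{it}q$ by parts and obtain
$$
e^{it}(a+q)=-\int_t^\infty e^{i\tau}dq=-i\int_t^\infty e^{2i\tau}g\,d\tau+O(t^{-2}),\qquad g=\hat u_2\,\overline{e^{i\tau}a}.
$$
Both $\hat u_2$ and $e^{i\tau}a$ are $O(\tau^{-1})$ and have derivatives that are $O(\tau^{-2})$. One more integration by parts shows that the last integral is $O(t^{-2})$. Since $q=O(t^{-2})$, the proof is complete. ∎

### 3.2 The difference of two solutions

We call a solution *quiet* on an interval contained in $[1,\infty)$ if it satisfies there
$$
S\le\kappa/t,\qquad|a|\le2C_0/t^2 .
$$
The factor $1/t$ mentioned in Section 2 comes from the following estimate, which holds regardless of how shocks form or merge. We write $\operatorname{TV}$ for the total variation over a period.

**Lemma 3.5.** *Let $u$ solve $u_t+(u^2/2+\Phi)_x=0$ on a subinterval of $[T,2T]$, with $\operatorname{Lip}^+u\le B/T$ and $|\Phi_x|\le B/T^2$. Let $Y(s;x,t)$ be the position at time $s$ of the leftmost minimizer ending at $(x,t)$. For $f\in BV(\mathbb T)$, put*
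$$
J_{t,s}f=i\big\langle e^{-ix}f(Y(s;x,t))\big\rangle .
$$
*Then $J_{s,s}f=i\hat f_1$, the map $t\mapsto J_{t,s}f$ is Lipschitz, and*
$$
\Big|\int_s^te^{i\tau}\,\partial_\tau J_{\tau,s}f\,d\tau\Big|\le\frac{C_B}T\operatorname{TV}(f).\tag{9}
$$

*Proof.* Let $X(t;s,y)$ be the forward characteristic. Characteristics preserve order, so $X(t;s,y)<x$ implies $y<Y(s;x,t)$, and $X(t;s,y)>x$ implies $y>Y(s;x,t)$. The derivative of $f\circ Y$ is therefore the push-forward of $df$ under $X$, and
$$
J_{t,s}f=\frac1{2\pi}\int_{\mathbb T}e^{-iX(t;s,y)}\,df(y).
$$
We have $|\dot X|\le C_B/T$. After an integration by parts in $\tau$, Eq. (9) follows if the total variation of $\dot X$ in time is also at most $C_B/T$.

Let $\tau_1<\tau_2$, and let $x<X(\tau_2)$ be a continuity point of $u(\tau_2)$. At time $\tau_1$, the minimizer ending at $(x,\tau_2)$ is at a point $z$ with
$$
0<X(\tau_1)-z\le X(\tau_2)-x+C_B(\tau_2-\tau_1)/T .
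$$
The bounds on $\Phi_x$ and $u_x$ give
$$
u(x,\tau_2)\ge u(X(\tau_1)-,\tau_1)-\frac BT\big(X(\tau_1)-z\big)-\frac B{T^2}(\tau_2-\tau_1).
$$
Letting $x\uparrow X(\tau_2)$, we find that $u(X(\tau)-,\tau)+C_B\tau/T^2$ is nondecreasing. In the same way, $u(X(\tau)+,\tau)-C_B\tau/T^2$ is nonincreasing. Both traces thus have variation at most $C_B/T$, and $\dot X$ is their average. ∎

**Proposition 3.6.** *There is $C_1$ with the following property. Let $u,\tilde u$ be quiet on $[T,T']$. Put $w=\tilde u-u$ and $\alpha=\hat w_1$, and let $\zeta$ be the mean-zero primitive of $w$. Then, for $T\le t\le T'$,*
$$
\|\zeta(t)\|_2\le(t/T)^{\kappa/2}\|\zeta(T)\|_2,\tag{10}
$$
$$
\|w(t)\|_1\le C_1(t/T)^\vartheta\|w(T)\|_1,\tag{11}
$$
$$
|e^{it}\alpha(t)-e^{iT}\alpha(T)|\le C_1T^{-1}\|w(T)\|_1 .\tag{12}
$$

*Proof.* We treat the three estimates in turn.

*Proof of Eq. (10).* Let $V=(u+\tilde u)/2$. The function $\zeta$ is Lipschitz, and $\zeta_t+V\zeta_x+P\zeta_x$ depends only on $t$. The measure $\rho=\kappa/t-V_x$ is nonnegative and has mean $\kappa/t$. Since $P\partial_x$ is skew-symmetric,
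$$
\frac d{dt}\langle\zeta^2\rangle+\langle\zeta^2\rho\rangle=\frac\kappa t\langle\zeta^2\rangle .
$$
This gives Eq. (10), and also
$$
\int_T^t\langle\zeta^2\rho\rangle\,d\tau\le(t/T)^\kappa\|\zeta(T)\|_2^2 .
$$

*Proof of Eq. (11).* Let $p=\widehat{(Vw)}_1$. Integration by parts gives $|p|\le\langle|\zeta|\rho\rangle+C\|\zeta\|_2/t$, and we have $|\alpha|\le\|\zeta\|_2$. By the Cauchy–Schwarz inequality and the bounds just obtained,
$$
\int_T^t\Big(|p|+\frac{|\alpha|}\tau\Big)d\tau\le C\Big(1+\log\frac tT\Big)^{1/2}\Big(\frac tT\Big)^{\kappa/2}\|\zeta(T)\|_2\le C\Big(\frac tT\Big)^\vartheta\|w(T)\|_1 .\tag{13}
$$
The function $z=w-Pw$ solves
$$
z_t+(Vz)_x=g:=\big(P(Vw)-VPw\big)_x ,
$$
and $g$ is a measure in $x$ of mass at most $C(|p|+|\alpha|/t)$.

Let $V^n$ be a mollification of $V$ in $x$. Solve $\psi_t+V^n\psi_x=0$ backward from time $t$, with smooth terminal data bounded by $1$. Then $|\psi|\le1$, and $\psi_x$ is bounded independently of $n$ because $V^n_x\le\kappa/\tau$. We test the equation for $z$ against $\psi$. The error term $\iint(V-V^n)z\psi_x$ tends to zero, and so
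$$
\|z(t)\|_1\le\|z(T)\|_1+C\int_T^t(|p|+|\alpha|/\tau)\,d\tau .
$$
Together with Eqs. (10) and (13), this proves Eq. (11).

*Proof of Eq. (12).* It suffices to treat $t\le2T$. Indeed, the general case follows by summing over the intervals $[2^jT,2^{j+1}T]$, using Eq. (11) and $\sum_j2^{j(\vartheta-1)}<\infty$. Put $N=\|w(T)\|_1$.

Let $\varphi,\tilde\varphi$ be the potentials of $u,\tilde u$ given by Eq. (A.2), normalized so that $\tilde\varphi(T)-\varphi(T)=\zeta(T)$. For $0\le\lambda\le1$, define $\varphi^\lambda$ by the same formula, with initial value $\varphi(T)+\lambda\zeta(T)$ and with $\Phi^\lambda=Pu+\lambda Pw$. Then $\varphi^0=\varphi$ and $\varphi^1=\tilde\varphi$. By Eqs. (A.5) and (A.6), the function $u^\lambda=\varphi^\lambda_x$ satisfies
$$
\operatorname{Lip}^+u^\lambda+\|u^\lambda\|_\infty+\operatorname{TV}(u^\lambda)\le C/T,\qquad\|\Phi^\lambda\|_{C^2}\le C/T^2 .
$$
Thus Lemma 3.5 applies to $u^\lambda$. We denote the corresponding operators by $J^\lambda$.

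As a function of $\lambda$, $\varphi^\lambda(x,t)$ is a minimum of affine functions with bounded slopes. It is therefore Lipschitz, and at each point of differentiability
$$
\partial_\lambda\varphi^\lambda(x,t)=\zeta(\gamma(T),T)-\int_T^tPw(\gamma(s),s)\,ds\tag{14}
$$
for any minimizer $\gamma$.

We split $Pw=F+\Psi$, where $F$ is the free oscillation and $\Psi$ is the remainder:
$$
F=\alpha(T)e^{i(x-t+T)}+\text{c.c.},\qquad\Psi=\beta e^{ix}+\text{c.c.},\qquad\beta(t)=\alpha(t)-\alpha(T)e^{-i(t-T)} .
$$
We must show that $|\beta|\le CN/T$.

Let $G$ be the mean-zero primitive of $F$, so that $G_t=-F$. Along a minimizer we have $\dot\gamma=u^\lambda$ and $\ddot\gamma=-\Phi^\lambda_x$, and hence
$$
-F=\frac d{ds}\big[(1+u^\lambda)G\big]+R^\lambda,\qquad R^\lambda=\Phi_x^\lambda G-(u^\lambda)^2F .
$$
Put $f^\lambda=\zeta(T)-(1+u^\lambda(T))G(T)$. Then
$$
\operatorname{TV}(f^\lambda)\le CN,\qquad\operatorname{TV}(R^\lambda)\le CN/T^2,
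$$
and for almost every $(x,\lambda)$, Eq. (14) becomes
$$
\partial_\lambda\varphi^\lambda=(1+u^\lambda)G(x,t)+f^\lambda(\gamma(T))+\int_T^t(R^\lambda-\Psi)(\gamma(s),s)\,ds .
$$
We multiply by $ie^{-ix}$ and average over $x$ and $\lambda$. The left-hand side gives $\alpha(t)$, and the term $G$ gives $\hat F_1$. Since $u^\lambda$ has mean zero, we obtain $\beta=\beta_0+\beta_1$ with
$$
\beta_0=-\overline{\alpha(T)}\,e^{i(t-T)}\int_0^1\hat u_2^\lambda\,d\lambda,\qquad
\beta_1=\int_0^1\Big(J^\lambda_{t,T}f^\lambda+\int_T^tJ^\lambda_{t,s}(R^\lambda-\Psi)(s)\,ds\Big)d\lambda .
$$

The coefficient $\hat u_2^\lambda$ is $O(1/T)$. Its time derivative is $O(1/T^2)$, because $\Phi^\lambda$ has no second harmonic. Therefore
$$
|\beta_0(t)|+\Big|\int_T^te^{i\tau}\beta_0\,d\tau\Big|\le CN/T .
$$
Next, $\beta_1(T)=-\beta_0(T)$, and the identity $J_{t,t}^\lambda\Psi=i\beta$ gives
$$
\beta_1'+i\beta_1=-i\beta_0+\int_0^1\Big(i\hat R^\lambda_1+\partial_tJ^\lambda_{t,T}f^\lambda+\int_T^t\partial_tJ^\lambda_{t,s}(R^\lambda-\Psi)(s)\,ds\Big)d\lambda .
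$$
We multiply by $e^{it}$ and integrate in time. After exchanging the order of integration in the last term, Eq. (9) yields
$$
|\beta(t)|\le\frac{CN}T+\frac CT\int_T^t|\beta(s)|\,ds .
$$
Gronwall's inequality on $[T,2T]$ completes the proof. ∎

### 3.3 Perturbation of the initial data

Proposition 3.6 concerns late times. To use it, we must carry a perturbation from the initial time through the whole transient, during which shocks absorb part of the data.

**Proposition 3.7.** *Let $u_0\in\mathcal D$ be Lipschitz. There is an open ball $\mathcal B$ in the mean-zero subspace of $L^1$ such that, for every Lipschitz $h\in\mathcal B$, we have $u_0+\varepsilon h\notin\mathcal D$ for all sufficiently small $\varepsilon\ne0$.*

*Proof.* Translate time so that $Q(-1)<Q_*$, and call the initial time $t_{\rm in}$. Then Eq. (8) holds. Fix $T\ge1$ with $C_1/T\le1/4$ and $2C_0/T\le\eta$. In this proof $C$ may depend on $u$ and $T$, but not on the quantities $n,h,T',\varepsilon$ introduced below.

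By Eq. (A.5), $S\le C$ on $[t_{\rm in},T]$. Let $u^n$ be a mollification of $u$ in $x$, so that
$$
\delta_n:=\sup_{[t_{\rm in},T]}\|u-u^n\|_2\to0 .
$$
Solve the linear problem
$$
\xi^n_t+u^n\xi_x^n+P\xi^n_x=0,\qquad\xi^n(T)=\sin x,
$$
backward to $t_{\rm in}$. We differentiate in $x$ and use $u_x^n\le C$ along the characteristics of $u^n$. This gives $\|\xi_x^n\|_\infty\le C$.

Let $\mathcal B_n$ be the $L^1$ ball of radius $1/n$ about $\xi_x^n(t_{\rm in})$. Take a Lipschitz $h\in\mathcal B_n$, and let $u^\varepsilon$ be the solution with data $u_0+\varepsilon h$. For small $\varepsilon$, Eqs. (A.1) and (A.5) give
$$
\operatorname{Lip}^+u^\varepsilon\le C,\qquad\|u^\varepsilon-u\|_1\le C|\varepsilon|\qquad\text{on }[t_{\rm in},T].
$$
Let $r$ be the mean-zero primitive of $u^\varepsilon-u-\varepsilon\xi_x^n$, and put $V=(u+u^\varepsilon)/2$. Up to a function of $t$,
$$
r_t+Vr_x+Pr_x=-\varepsilon(V-u^n)\xi_x^n .
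$$
Since $V_x\le C$, the $L^2$ estimate used for Eq. (10) gives
$$
\|r(T)\|_2\le C|\varepsilon|\big(1/n+\delta_n+|\varepsilon|^{1/2}\big).\tag{15}
$$

Now let $\tilde u$ be the solution for $t\ge T$ with $\tilde u(T)=u(T)+\varepsilon\cos x$. We write $\tilde a$ and $a^\varepsilon$ for the first Fourier coefficients of $\tilde u$ and $u^\varepsilon$. Fix $T'>T$. For small $\varepsilon$, the $L^1$ stability of solutions gives
$$
|\tilde a|\le2C_0/t^2\le\eta/t\qquad\text{on }[T,T'].
$$
Adding $\varepsilon\cos x$ does not change $Z(T)$, so $\tilde u$ is quiet on $[T,T']$ by Lemma 3.3. By Eq. (12),
$$
|\tilde a(T')-a(T')|\ge|\varepsilon|/2-C_1|\varepsilon|/T\ge|\varepsilon|/4 .\tag{16}
$$

Suppose that $u_0+\varepsilon h\in\mathcal D$. For small $\varepsilon$, the energy of $u^\varepsilon$ at time $-1$ is below $Q_*$. Hence $u^\varepsilon$ is quiet on $[1,\infty)$ by Proposition 3.4. We apply Eq. (12) to $u$ and $u^\varepsilon$ starting from $T'$, let $t\to\infty$, and then use Eq. (11):
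$$
|a^\varepsilon(T')-a(T')|\le\frac{C_1}{T'}\|u^\varepsilon(T')-u(T')\|_1\le C\,T'^{\,\vartheta-1}|\varepsilon| .\tag{17}
$$
The mean-zero primitive of $u^\varepsilon(T)-\tilde u(T)$ is $r(T)$, so Eq. (10) gives
$$
|a^\varepsilon(T')-\tilde a(T')|\le(T'/T)^{\kappa/2}\|r(T)\|_2 .\tag{18}
$$
We first choose $T'$ so that the right-hand side of Eq. (17) is at most $|\varepsilon|/16$. By Eq. (15), we can then choose $n$ so that the same holds for Eq. (18) for all small $\varepsilon$. This contradicts Eq. (16), and the proposition holds with $\mathcal B=\mathcal B_n$. ∎

We can now prove Theorem 2.1.

*Proof of Theorem 2.1.* Part (b) follows from Proposition 3.4 and Eq. (A.6).

For part (a), note that $Q(t)$ depends continuously on the data in $L^1$ for each $t>0$. The set $\mathcal O=\{u_0:Q_\infty<Q_*\}$ is therefore open. Moreover, $\mathcal D$ is closed relative to $\mathcal O$. Indeed, if data in $\mathcal D$ converge to a point of $\mathcal O$, then all but finitely many satisfy Eq. (8) with the same $t_0$, and these bounds pass to the limit.

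Suppose that $\mathcal D\cap\mathcal X$ is dense in an open ball of $\mathcal X$. The intersection of this ball with $\mathcal O$ is nonempty, open in $\mathcal X$, and contained in $\mathcal D$. It contains a trigonometric polynomial $u_0$. This contradicts Proposition 3.7, applied with a trigonometric polynomial $h\in\mathcal B$.

For the Gaussian statement we use two standard facts [19]. The Cameron–Martin space of a centered Gaussian measure with full support is dense. The conditional measures on lines parallel to a nonzero Cameron–Martin vector are absolutely continuous.

Choose nonzero Cameron–Martin vectors $h_j$ that are dense in $\mathcal X$, and hence in mean-zero $L^1$. Let $\mathcal N_j$ be the Borel set of those $u_0\in\mathcal D\cap\mathcal X$ for which $\{\varepsilon:u_0+\varepsilon h_j\in\mathcal D\}$ has Lebesgue density zero at $0$. By the density theorem, $\mathcal N_j$ meets each line parallel to $h_j$ in a null set, so it has Gaussian measure zero. By Proposition 3.7, the sets $\mathcal N_j$ cover $\mathcal D\cap\mathcal X$.

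For part (c), Eqs. (A.4) and (A.6) bound $u(t)$ in $BV$ for $t\ge1$. The time translates of $u$ are thus precompact in $C_{\rm loc}(\mathbb R;L^1)$. Any limit $u^*$ as the translation tends to infinity is a solution on $\mathbb R$ with $Q\equiv Q_\infty$. The dissipation measure of the entropy $z^2/2$ therefore vanishes for $u^*$.

For any $C^2$ entropy $E$, both $Mz^2\pm E(z)$ are convex on the range of $u^*$ when $M$ is large. Hence every such entropy has zero dissipation. It follows that $u^*(-x,-t)$ is also an entropy solution of Eq. (2). Applying Eq. (A.4) to both solutions with $s\to-\infty$ gives $|u_x^*|\le(4Q_\infty)^{1/4}$, and $u^*_t$ is then bounded by the equation.

The $L^1$ limit set $\Omega$ of $u(t)$ is thus compact in $C(\mathbb T)$. Finally, Eq. (A.6), applied to $u(t)-f$ with $f\in\Omega$, upgrades the convergence to $L^\infty$. ∎

**Remark 3.8.** Letting $t\to\infty$ in Eq. (12) shows that two solutions that are quiet on $[T,\infty)$ satisfy $|\alpha(T)|\le C_1T^{-1}\|w(T)\|_1$. For large $T$, their first harmonic is therefore a Lipschitz function of the remaining harmonics. In this sense, decay is a condition of codimension at least two. The strict inequality $0.47<1/2$ in Lemma 3.2 is what permits $\kappa<2$, and hence $\vartheta<1$.

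## 4. Traveling waves and general kernels

In this section constants may depend on $b$ and $k$. The profile (3) satisfies $PU=A\cos x$, and $cU-U^2/2-PU$ is constant. We begin with the quadratic form
$$
\mathcal L(f)=\langle Wf^2\rangle-\|Pf\|_2^2 .
$$

**Lemma 4.1.** *For every $b>1$ there are $c_0,C>0$ such that*
$$
\mathcal L(f)\ge c_0\|f\|_2^2-C\langle fU\rangle^2
$$
*for all real $f\in L^2$ with $\langle f\rangle=\langle fU'\rangle=0$.*

*Proof.* The form $\mathcal L$ is a finite-rank perturbation of a coercive form. It is therefore enough to show that $\mathcal L(f)>0$ for nonzero $f$ orthogonal to $1$, $U$ and $U'$. Since $W$ is even, we may treat odd and even $f$ separately.

From $WW'=A\sin x$ we obtain
$$
\langle\sin^2x/W\rangle=A^{-1}\langle W'\sin x\rangle=A^{-1}\langle U\cos x\rangle=\tfrac12 .
$$
For odd $f$, the Cauchy–Schwarz inequality gives
$$
\|Pf\|_2^2=2\langle f\sin x\rangle^2\le\langle Wf^2\rangle .
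$$
Equality requires $f$ to be a multiple of $\sin x/W$, that is, of $U'$. This is excluded.

For even $f$, let $W_-$ and $W_+$ be the minimum and maximum of $W$, and put
$$
g=\frac{(W-W_-)(W_+-W)}{2A}.
$$
Then $g-\cos x$ is an affine function of $W$, so $\langle f\cos x\rangle=\langle fg\rangle$. Moreover,
$$
\sin^2x=\frac{(W^2-W_-^2)(W_+^2-W^2)}{4A^2}>g^2\qquad\text{a.e.}
$$
Hence $\|Pf\|_2^2\le2\langle g^2/W\rangle\langle Wf^2\rangle<\langle Wf^2\rangle$. ∎

*Proof of Theorem 2.2.* Let $d(t)$ be the $L^2$ distance from $(u,v)(t)$ to the translates of $(U,U)$. At a fixed time, translate $x$ so that a nearest point is $(U,U)$. Write $(u,v)=(U+w_1,U+w_2)$ and $w_\pm=(w_1\pm w_2)/\sqrt2$. Then $\langle w_+U'\rangle=0$.

For $t\ge1$ and $\delta\le1$, Eq. (A.4) bounds $\operatorname{Lip}^+u$ and $\operatorname{Lip}^+v$ uniformly. Equations (A.1) and (A.6) then give
$$
\|w_j\|_\infty\le Cd^{2/3},\qquad d(1)\le C\delta^{3/4}.\tag{19}
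$$

Set $E=cQ-H$, and let $E_U,Q_U$ be the values of $E,Q$ at $(U,U)$. Direct expansion gives
$$
E-E_U=\tfrac12\mathcal L(w_+)+\tfrac12\langle Ww_-^2\rangle+\tfrac12\|Pw_-\|_2^2-\tfrac16\langle w_1^3+w_2^3\rangle,
$$
$$
Q-Q_U=\sqrt2\,\langle w_+U\rangle+d^2/2 .
$$

Fix $c'$ with $\max U<c'<c$, and let $\Delta(t)=Q(1)-Q(t)\ge0$ be the dissipated energy. Suppose that $d\le d_0$ on $[1,t]$, with $d_0$ small. Then $u,v\le c'$ on this interval by Eq. (19), and Lemma 3.1 gives
$$
E(t)+(c-c')\Delta(t)\le E(1)\le E_U+Cd(1)^2 .
$$
The expansion of $Q$ shows that $\Delta\le Cd_0$ and
$$
|\langle w_+U\rangle|\le C\big(\Delta+d(1)+d^2\big).
$$
By Lemma 4.1, there is $c_1>0$ such that
$$
c_1d^2+(c-c')\Delta\le C\big(d(1)^2+\Delta^2+d^{8/3}\big).
$$
The dissipated energy enters linearly on the left and quadratically on the right. For small $d_0$ we can thus absorb the last two terms, which gives $d(t)\le Cd(1)$. Since $d$ is continuous, this holds for all $t\ge1$ when $\delta$ is small. The theorem now follows from Eq. (19). ∎

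*Proof of Theorem 2.3.* Since $Q\le\varepsilon^2$, the potentials $k*v$ and $\check k*u$ are $O(\varepsilon)$ in $C^2$ for all time. We use Eq. (A.1) for $t\le1$, and Eqs. (A.4) and (A.6) for $t\ge1$. This gives
$$
M:=\sup_{t\ge0}\max(\|u\|_\infty,\|v\|_\infty)\le C\varepsilon^{2/3}.
$$
By Lemma 3.1, $|H(t)-H(0)|\le MQ(0)$. By Eq. (4), $|H(t)|\le(c_*+M/3)Q(t)$. Therefore
$$
c_*Q(t)\ge|H(0)|-\tfrac43MQ(0).
$$
It remains to note that $H(0)=\varepsilon^2\langle u_0\,(k*v_0)\rangle+O(\varepsilon^3)$. ∎

## 5. Conclusions and Future Directions

For the model of a closed tube with a sinusoidal entropy wave, we have shown that decay is exceptional at every amplitude. A generic solution retains positive energy and approaches a set of shock-free solutions. We have also proved that Pego's smooth waves are stable under perturbations that contain shocks, and that sound persists for an open set of small data whenever the kernel is nonconstant.

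Several questions remain. Is the motion on $\Omega$ quasiperiodic for typical data, as the computations of [4] suggest? Is the peaked wave with $b=1$ stable? Our proof uses the gap $c-\max U$, which closes for that wave. Does Theorem 2.1(a) extend to other kernels, or to Eq. (1) without the symmetry $u=v$? In the latter case, two counter-rotating first harmonics resonate with the second harmonic, and the argument for Proposition 3.4 no longer applies. Finally, our results concern the weakly nonlinear model. It would be interesting to know whether they hold for the Euler equations, where shocks also modify the entropy wave.

## Appendix A. Burgers' equation with a force

Let $u$ be a bounded mean-zero entropy solution of
$$
u_t+(u^2/2+\Phi)_x=0
$$
on $\mathbb T$. Here $\Phi$ is continuous in time with values in $C^2$, and locally Lipschitz in time with values in $C^1$. We use the following classical facts [14, 20, 21].

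*Stability.* Solutions are continuous in time with values in $L^1$, and
$$
\|u(t)\|_\infty\le\|u(s)\|_\infty+\int_s^t\|\Phi_x\|_\infty\,d\tau,\qquad
\|(u-\tilde u)(t)\|_1\le\|(u-\tilde u)(s)\|_1+\int_s^t\|\Phi_x-\tilde\Phi_x\|_1\,d\tau .\tag{A.1}
$$

*The Lax–Oleinik formula.* We have $u=\varphi_x$, where
$$
\varphi(x,t)=\min_{\gamma(t)=x}\Big\{\varphi(\gamma(s),s)+\int_s^t\Big(\tfrac12\dot\gamma^2-\Phi(\gamma,\tau)\Big)d\tau\Big\}.\tag{A.2}
$$
Minimizers solve $\ddot\gamma=-\Phi_x$. For $s<\tau<t$, the function $u(\tau)$ is continuous at $\gamma(\tau)$, and $\dot\gamma=u(\gamma,\tau)$. The same holds at $\tau=s$ if $\operatorname{Lip}^+u(s)<\infty$, and at $\tau=t$ if $x$ is a continuity point.

*One-sided bounds.* For two minimizers $\gamma_1<\gamma_2$, put $\gamma_\lambda=\gamma_1+\lambda(\gamma_2-\gamma_1)$ and $\sigma=(\dot\gamma_2-\dot\gamma_1)/(\gamma_2-\gamma_1)$. Then
$$
\sigma'=-\sigma^2-\int_0^1\Phi_{xx}(\gamma_\lambda,\tau)\,d\lambda .\tag{A.3}
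$$
Comparison with the corresponding scalar equations gives
$$
\operatorname{Lip}^+u(t)\le\frac1{t-s}+\sup_{[s,t]}\|\Phi_{xx}\|_\infty^{1/2},\tag{A.4}
$$
$$
\operatorname{Lip}^+u(t)\le\operatorname{Lip}^+u(s)+\int_s^t\|\Phi_{xx}\|_\infty\,d\tau .\tag{A.5}
$$

*Forward characteristics.* When $\operatorname{Lip}^+u$ is bounded, a unique forward generalized characteristic $X(t;s,y)$ issues from each point $(y,s)$. It is Lipschitz in $t$ and nondecreasing in $y$. For almost every $t$, its speed is the average of the two traces $u(X\pm,t)$. Every minimizer is such a characteristic.

*Interpolation.* If $f$ has mean zero and $f_x\le L$, then
$$
\|f\|_\infty\le\pi L,\qquad\operatorname{TV}(f)\le4\pi L,\qquad\|f\|_\infty^{p+1}\le CL\|f\|_p^p\quad(p=1,2).\tag{A.6}
$$
The last inequality holds because $|f|\ge|f(x_0)|/2$ on an interval of length $|f(x_0)|/(2L)$ adjacent to $x_0$.

For Eq. (1), the $C^2$ norms of the potentials are controlled by the $L^1$ norm of the solution. A contraction argument based on Eq. (A.1) therefore gives a unique global solution for bounded data (see also [10]), and $L^1$ distances between solutions grow at most like $e^{Ct}$. By Eqs. (A.4) and (A.6), the $L^1$ norm of the data controls the solution in $BV$ at each positive time. The solution operator thus extends continuously to $L^1$ data.
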